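\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{An elementary construction of $\Z_2$-harmonic 1-forms on closed 3-manifolds with long cylindrical necks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Salm's existence theorem for $\Z_2$-harmonic 1-forms on closed 3-manifolds with long cylindrical necks. We equip the link complement with cylindrical ends whose slowest mode extends to a bounded form near the link, solve the Laplace equation there, and remove the other modes by a pointwise change of metric. On an orientable manifold no hypothesis on the dimension of the cohomology is needed: every non-zero class is realised, by a form that does not depend on the length of the necks.
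\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian 3-manifold and $\Sigma\subset M$ a non-empty smooth link with components $\Sigma_1,\dots,\Sigma_p$. Let $\I$ be a real Euclidean line bundle over $X=M\setminus\Sigma$ with monodromy $-1$ around every meridian. Through the flat connection of $\I$, the operators $d$ and $d^*$ act on $\I$-valued forms. We call $(\Sigma,\I,\omega)$ a \emph{$\Z_2$-harmonic 1-form} if $\omega\in\Omega^1(X;\I)$ is closed, coclosed and bounded. Such forms appear in Taubes' work \cite{Taubes} as limits of diverging $PSL_2(\C)$-connections.

An $\I$-valued form is the same as an antisymmetric form on the double cover $\hat M\to X$ determined by $\I$. So $\omega$ has a class in $H^1_-(\hat M)=H^1(X;\I)$. By Hunsicker and Mazzeo \cite{HM}, each class contains exactly one harmonic form in $L^2$, but this form is usually unbounded. In a normal coordinate $z$ and a coordinate $\theta$ along $\Sigma$, Donaldson \cite{Donaldson} expands it as
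\begin{equation}\label{eq:AB}
d\Re\bigl(A(\theta)z^{1/2}+B(\theta)z^{3/2}+\dots\bigr).
\end{equation}
Boundedness means that the whole function $A$ vanishes. The form is \emph{nondegenerate} if, in addition, $B$ has no zeros.

Examples have been obtained from $\Z_3$-symmetry by He \cite{He}, and by gluing by He and Parker \cite{HP} and Yan \cite{Yan}. For a prescribed link, Salm \cite[Theorem 1.1]{Salm} proved the following. Suppose that $\dim H^1_-(\hat M)\ge 2p+1$, and choose a class $\sigma$ and a $2p$-dimensional subspace $E$ of $H^1_-(\hat M)$. Then for all large $s$ there is a metric $g_s$ with a $\Z_2$-harmonic 1-form $(\Sigma,\I,\omega_s)$ representing $\sigma$ modulo $E$, such that $g_s$ agrees with $g$ on an open set and contains a flat cylinder of length $s$. His proof stretches a neck around $\Sigma$ to make $A$ small, and then removes $A$ with the Nash--Moser theorem. This requires Schauder and tame estimates that are uniform in $s$.

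A different method goes back to Calabi \cite{Calabi}: construct a closed form first, and then a metric that makes it harmonic. It was developed for $\Z_2$-harmonic 1-forms by Chen \cite{Chen} and by Chen, He and Yan \cite{CHY}. With it, Chen and He \cite{CH} realised any two knots in disjoint balls of a closed oriented 3-manifold as a singular set. Chen, He and Salm \cite{CHS} prescribed singular sets in $\R^n$ using long necks and the Nash--Moser theorem. In their Remark 1.7 they state the expectation that Calabi's method, applied to cylindrical models, could replace the latter.

In this paper we reprove and strengthen Salm's theorem. The proof rests on two observations.
\begin{enumerate}
\item On Salm's necks, the mode that decays most slowly towards $\Sigma$ corresponds to $z^{1/2}$, and cancelling it costs $2p$ linear conditions. But the order of the decay rates depends on the flat metric on the cross-section. We choose a metric for which the slowest mode corresponds to $e^{i\theta}z^{3/2}$, so that nothing has to be cancelled. This choice gives the normal bundle of $\Sigma$ holonomy of order three, and can be seen as a local version of the symmetry in \cite{He}.
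\item The differential of this mode has no zeros on the neck. Far along the neck, all other modes can therefore be cut off, and the error absorbed into the metric. This is a step of the kind proposed in \cite{CHS}. Modes on a cylinder are also switched off by changing coefficients in counterexamples to unique continuation; see \cite{KLP}.
\end{enumerate}
After the cut-off the form is explicit near $\Sigma$. We therefore need no analysis at the singular set, no estimate that is uniform in $s$, and no implicit function theorem. Besides textbook facts on Sobolev spaces and elliptic regularity, the only input is unique continuation.

Let $q\le p$ be the number of components of $\Sigma$ with non-orientable normal bundle. If $M$ is orientable, then $q=0$.

\begin{theorem}\label{thm:main}
Let $N$ be a tubular neighbourhood of $\Sigma$, let $E\subset H^1_-(\hat M)$ be a subspace with $\dim E\ge q$, and let $\sigma\in H^1_-(\hat M)\setminus E$. There are a closed form $\omega\in\Omega^1(X;\I)$ with $[\omega]\in\sigma+E$ and a smooth family $\{g_s\}_{s>0}$ of metrics on $M$ such that, for every $s>0$, $(\Sigma,\I,\omega)$ is a nondegenerate $\Z_2$-harmonic 1-form on $(M,g_s)$. Moreover,
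\begin{enumerate}
\item $g_s=g$ on $M\setminus N$, and
\item each $\Sigma_j$ is surrounded by an open set on which $g_s$ is a flat cylinder $(0,s)\times Y_j$, where $Y_j$ is a closed flat surface.
\end{enumerate}
\end{theorem}

Salm's theorem is the case $\dim E=2p$, with $\omega_s=\omega$. His statement also allows $\sigma\in E$. In that case we apply Theorem \ref{thm:main} to a hyperplane $E'\subset E$ and a class in $E\setminus E'$, which is possible because $2p-1\ge q$.

When $q=0$ we may take $E=0$. Together with the uniqueness statement of \cite{HM}, this gives the first part of the following corollary. For the second part, extend $\I$ trivially over each new summand $S^1\times S^2$. Each summand then contributes an independent class, detected by its period along the circle factor.

\begin{corollary}
If $M$ is orientable, then $(\Sigma,\I)$ carries a non-zero $\Z_2$-harmonic 1-form for some metric if and only if $H^1_-(\hat M)\neq0$. For any $M$, it carries one on the connected sum of $M$ with $q+1$ copies of $S^1\times S^2$.
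\end{corollary}

For example, a link in $S^3$ has $H^1_-(\hat M)\ne0$ exactly when its determinant is zero. So on $S^3$ the necessary condition of Haydys \cite{Haydys} is also sufficient, once the metric may vary. For split links with two components, existence is due to \cite{CH}.

\section{The model metric}\label{sec:model}

Until Section \ref{sec:klein} we assume that $q=0$, so that the components of $N$ are solid tori. This is the situation considered in the proof in \cite{Salm}.

Identify the component around $\Sigma_j$ with $\{z\in\C:|z|<2\}\times\R/2\pi\Z$, where $\Sigma_j=\{z=0\}$ and the second coordinate is $\theta$. After replacing $z$ by $e^{i\theta}z$ if necessary, $\I$ has trivial monodromy along the circles $z=\text{const}$. Put
\[
z=e^{-\frac23t+i\phi},\qquad \xi=\tfrac32\phi+\theta,\qquad\text{so that}\qquad e^{-t+i\xi}=e^{i\theta}z^{3/2}.
\]
A section of $\I$ near $\Sigma_j$ is a function of $(t,\phi,\theta)$ that is $2\pi$-periodic in $\theta$ and changes sign under $\phi\mapsto\phi+2\pi$.

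Let $Y_j$ be the torus with coordinates $(\phi,\theta)$, and let $Y=\bigsqcup_jY_j$. We give $Y$ the flat metric
\[
h=d\xi^2+\tfrac19\,d\theta^2 .
\]
Fix a metric $g_\infty$ on $X$ that equals $g$ on $M\setminus N$ and $dt^2+h$ on the ends $[0,\infty)\times Y$. Inner products, norms and $d^*$ refer to $g_\infty$ unless another metric is named. Sets such as $\{t<1\}$ are understood to include $M\setminus N$.

The Laplacian $\Delta_Y=d_Y^*d_Y$ on sections of $\I$ over $Y_j$ is diagonalised by the sections $e^{i(n\phi/2+m\theta)}$, with $n$ odd and $m\in\Z$. Since $\frac n2\phi+m\theta=\frac n3\xi+\frac{3m-n}{3}\theta$, the eigenvalues are
\begin{equation}\label{eq:spectrum}
\frac{n^2}{9}+(3m-n)^2 .
\end{equation}
This is at least $\frac{10}9$ if $n\ne3m$. If $n=3m$, it equals $m^2$ with $m$ odd. Hence \emph{the lowest eigenvalue is $1$, with eigenspace spanned by $\cos\xi$ and $\sin\xi$, and all other eigenvalues are at least $\frac{10}9$.}

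\subsection{Inverting the Laplacian}

\begin{lemma}\label{lem:rep}
Every class in $H^1_-(\hat M)$ has a representative supported in the compact set $\{t\le0\}$.
\end{lemma}
\begin{proof}
Let $\omega$ be a closed $\I$-valued 1-form. On $N\setminus\Sigma$ define the section
\[
f(t,\phi,\theta)=-\frac12\int_\phi^{\phi+2\pi}\omega(\partial_\phi)(t,\phi',\theta)\,d\phi' .
\]
Since $\omega$ is closed and changes sign under $\phi\mapsto\phi+2\pi$, we have $df=\omega$. Now subtract $d(\rho f)$ from $\omega$, where $\rho$ is a cut-off function supported in $N$ and equal to $1$ on $\{t\ge0\}$.
\end{proof}

Let $\cH$ be the Sobolev space $W^{1,2}(X;\I)$. Its elements satisfy a Poincar\'e inequality $\|f\|_{L^2}\le C\|df\|_{L^2}$. On the ends this holds on each slice, by \eqref{eq:spectrum}. On the compact connected set $\{t\le0\}$ it follows from Rellich's theorem, because $\I$ has no non-zero parallel section there. Thus $\|df\|_{L^2}$ is a Hilbert norm on $\cH$.

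By the Riesz representation theorem, each compactly supported $V\in\Omega^1(X;\I)$ determines a unique $PV\in\cH$ with
\begin{equation}\label{eq:P}
\langle V+dPV,\,df\rangle_{L^2}=0\qquad\text{for all }f\in\cH .
\end{equation}
The map $P$ is linear. The section $PV$ is smooth by elliptic regularity, and $V+dPV$ is coclosed.

\subsection{The expansion on the ends}

Suppose that $V$ is supported in $\{t<1\}$. Then $u=PV$ is harmonic and square-integrable on $\{t\ge1\}$. On the $j$-th end, separation of variables gives
\begin{equation}\label{eq:expansion}
u=u_0+v,\qquad u_0=e^{-t}(b_j\cos\xi+b_j'\sin\xi),\qquad v=\sum_k e^{-\mu_kt}\psi_k ,
\end{equation}
where $\Delta_Y\psi_k=\mu_k^2\psi_k$ and $\mu_k\ge\mu:=\sqrt{10}/3>1$. As $u|_{t=1}$ is smooth, $v$ and all its derivatives are $O(e^{-\mu t})$. Up to a constant factor, $b_j=b_j(u)$ is a Fourier coefficient of $u|_{t=1}$.

\section{Calabi's method}

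We begin with the linear algebra behind Calabi's theorem \cite{Calabi}. Versions for $\I$-valued forms are given in \cite{CHY} and \cite[Section 2]{CH}. The formula for $S$ in the proof is the BFGS update from numerical optimisation.

\begin{lemma}\label{lem:calabi}
Let $\omega,\beta\in\Omega^1(X;\I)$ satisfy $d\omega=0$ and $d^*\beta=0$. Let $K\subset X$ be compact, and suppose that $\langle\omega,\beta\rangle>0$ on $K$ and $\omega=\beta$ outside $K$. Then $\omega$ is harmonic for a metric $g'$ that equals $g_\infty$ outside $K$.
\end{lemma}
\begin{proof}
On the open set where $\langle\omega,\beta\rangle>0$, define a symmetric endomorphism of $T^*X$ by
\[
S\eta=\eta-\frac{\langle\omega,\eta\rangle}{|\omega|^2}\,\omega+\frac{\langle\beta,\eta\rangle}{\langle\omega,\beta\rangle}\,\beta .
\]
This does not depend on the local sign of $(\omega,\beta)$. Let $\eta^\perp$ be the component of $\eta$ orthogonal to $\omega$. Then $\langle S\eta,\eta\rangle=|\eta^\perp|^2+\langle\beta,\eta\rangle^2/\langle\omega,\beta\rangle$, so $S$ is positive definite. Where $\omega=\beta$, it is the identity. It therefore extends smoothly to $X$ by the identity outside $K$, and $S\omega=\beta$ everywhere.

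Define $g'$ on covectors by $\langle\eta,\eta'\rangle_{g'}=\langle S\eta,\eta'\rangle/\det S$. In dimension three this gives $\Vol^{g'}=\det S\cdot\Vol^{g_\infty}$. Hence every compactly supported section $f$ satisfies
\[
\int_X\langle\omega,df\rangle_{g'}\Vol^{g'}=\int_X\langle\beta,df\rangle\Vol^{g_\infty}=0 .\qedhere
\]
\end{proof}

We now construct the form and the metrics under two assumptions, which are verified in Section \ref{sec:modes}.

\begin{proposition}\label{prop:construction}
Let $\omega_0\in\Omega^1(X;\I)$ be closed and supported in $\{t\le0\}$, and let $V\in\Omega^1(X;\I)$ have compact support in $(0,1)\times Y$. Put $u=P(\omega_0+V)$ and $\alpha=\omega_0+du$. Assume that
\begin{enumerate}[label=\textup{\textbf{A\arabic*}},ref=A\arabic*]
\item\label{A1} $\langle\alpha,\alpha+V\rangle>0$ on $\supp V$, and
\item\label{A2} $b_j(u)\neq0$ for every $j$.
\end{enumerate}
Then there are a form $\omega$ cohomologous to $\omega_0$ and a smooth family $\{g_s\}_{s>0}$ of metrics on $M$ such that $(\Sigma,\I,\omega)$ is a nondegenerate $\Z_2$-harmonic 1-form for every $g_s$, and properties 1 and 2 of Theorem \ref{thm:main} hold.
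\end{proposition}
\begin{proof}
\emph{Step 1: removing the faster modes.} Write $u=u_0+v$ as in \eqref{eq:expansion}, and let
\[
w=\sum_k\mu_k^{-1}e^{-\mu_kt}\psi_k .
\]
Then $\Delta_Yw=-\partial_tv$, and $w$ and its derivatives are $O(e^{-\mu t})$. For $T>1$, let $\chi(t)$ be the translate by $T$ of a fixed cut-off function, with $\chi=1$ for $t\le T$ and $\chi=0$ for $t\ge T+1$. Define
\[
(\omega,\beta)=
\begin{cases}
(\alpha,\ \alpha+V)&\text{on }\{t\le T\},\\[2pt]
\bigl(du_0+d(\chi v),\ \ du_0+\chi\,dv-\chi'\,d_Yw\bigr)&\text{on }\{t\ge1\}.
\end{cases}
\]
The two formulas agree on the overlap, and $\omega-\omega_0=d(u-(1-\chi)v)$ is exact. The form $\beta$ is coclosed: on $\{t\le T\}$ this is \eqref{eq:P}, and on $\{t\geq1\}$ we have
\[
d^*\beta=-\chi'\,\partial_tv-\chi'\,\Delta_Yw=0 .
\]

Outside $K=\supp V\cup([T,T+1]\times Y)$ we have $\omega=\beta$. On $\supp V$ we have $\langle\omega,\beta\rangle>0$ by \ref{A1}. On $[T,T+1]\times Y_j$,
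\[
\langle\omega,\beta\rangle=|du_0|^2+O(e^{-(1+\mu)t})=(b_j^2+b_j'^2)\,e^{-2t}+O(e^{-(1+\mu)t}),
\]
with constants independent of $T$. By \ref{A2} and $\mu>1$, we can fix $T$ so large that this is positive. Lemma \ref{lem:calabi} now gives a metric $g'$, equal to $g_\infty$ outside $K$, for which $\omega$ is harmonic.

\emph{Step 2: closing the ends.} On $\{t\ge T+1\}$ we have $g'=dt^2+h$ and $\omega=du_0$. Fix a smooth positive function $\lambda$ on $\R$ with $\lambda(t)=1$ for $t\le0$ and $\lambda(t)=e^{-2t/3}$ for $t\ge1$. Let $g_s=g'$ on $\{t\le T+1\}$, and
\[
g_s=\lambda(t-T-1-s)^2\,(dt^2+d\xi^2)+\tfrac19\,d\theta^2\qquad\text{on }\{t\ge T+1\}.
\]
On functions of $(t,\xi)$, the Laplacian of this metric is $-\lambda^{-2}(\partial_t^2+\partial_\xi^2)$, which annihilates $u_0$. So $\omega$ is harmonic for every $g_s$. By construction $g_s=g$ on $M\setminus N$, and $(T+1,T+1+s)\times Y_j$ is a flat cylinder of length $s$.

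Finally, $dz+\frac{2i}3z\,d\theta=\frac23z\,(-dt+i\,d\xi)$. On the $j$-th component of $\{t\ge T+2+s\}$ we therefore have
\[
g_s=C_s\,\bigl|dz+\tfrac{2i}{3}z\,d\theta\bigr|^2+\tfrac19\,d\theta^2,\qquad
\omega=d\Re\bigl((b_j-ib_j')\,e^{i\theta}z^{3/2}\bigr),
\]
where $C_s=\frac94e^{4(T+1+s)/3}$. Thus $g_s$ extends across $\Sigma$ as a smooth metric, depending smoothly on $s$, and $|\omega|_{g_s}=O(|z|^{1/2})$. In the expansion \eqref{eq:AB} we have $A=0$, and $B$ has no zeros by \ref{A2}.
\end{proof}

\section{The slowest modes}\label{sec:modes}

It remains to choose $V$. We use the unique continuation theorem of Aronszajn \cite{Aronszajn}: a harmonic function on a connected Riemannian manifold that vanishes on a non-empty open set is identically zero. Passing to local primitives, the same holds for closed and coclosed $\I$-valued 1-forms.

The next lemma is a Runge approximation statement, proved by the duality argument of Lax \cite{Lax} and Malgrange \cite{Malgrange}. It takes the place of the metric variations in \cite{He,Salm}.

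\begin{lemma}\label{lem:runge}
Let $D\subset(0,1)\times Y$ be open and non-empty. The sections $PV|_{t=1}$, where $V$ has compact support in $D$, form a dense subspace of $L^2(Y;\I)$. In particular, any finite number of their Fourier coefficients can be prescribed.
\end{lemma}
\begin{proof}
Let $\psi\in L^2(Y;\I)$ be orthogonal to all these sections. By the trace theorem and the Riesz representation theorem, there is a $G\in\cH$ with
\[
\langle dG,df\rangle_{L^2}=\int_{\{1\}\times Y}\psi f\qquad\text{for all }f\in\cH .
\]
For $V$ supported in $D$, equation \eqref{eq:P} gives $\langle V,dG\rangle_{L^2}=-\langle dPV,dG\rangle_{L^2}=0$. So $dG=0$ on $D$. Since $G$ is harmonic on the connected set $\{t<1\}$, unique continuation shows that it is parallel there. It therefore vanishes there, by the monodromy of $\I$, and so does its trace on $\{1\}\times Y$. Taking $f=G$ gives $G=0$, and hence $\psi=0$.
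\end{proof}

\subsection{Proof of the assumptions}

\begin{proof}[Proof of Theorem \ref{thm:main} for $q=0$]
Represent $\sigma$ by a form $\omega_0$ as in Lemma \ref{lem:rep}. The harmonic form $\alpha_0=\omega_0+dP\omega_0$ is non-zero, because $\sigma\ne0$. By unique continuation, there is an open ball $D\Subset(0,1)\times Y$ such that $\alpha_0$ has no zeros on $\overline D$. By Lemma \ref{lem:runge}, there is a $V$ supported in $D$ with $b_j(PV)=1$ for all $j$.

We apply Proposition \ref{prop:construction} to the pair $(\omega_0,\epsilon V)$, for which $u=P\omega_0+\epsilon PV$. As $\epsilon\to0$, the function $\langle\alpha,\alpha+\epsilon V\rangle$ converges to $|\alpha_0|^2>0$ uniformly on $\overline D$. Also, $b_j(u)=b_j(P\omega_0)+\epsilon$. So \ref{A1} and \ref{A2} hold for all small $\epsilon>0$, and the resulting form $\omega$ represents $\sigma$.
\end{proof}

\subsection{Non-orientable normal bundles}\label{sec:klein}

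Suppose now that $\Sigma_j$ has non-orientable normal bundle. Its component of $N$ is the quotient of $\{|z|<2\}\times\R$ by $(z,\theta)\mapsto(\bar z,\theta+2\pi)$, and $Y_j$ is a Klein bottle. Sections of $\I$ change sign under $\phi\mapsto\phi+2\pi$, and are multiplied by a fixed sign under $(\phi,\theta)\mapsto(-\phi,\theta+2\pi)$. Replacing $z$ by $-z$ reverses the latter sign, so we may assume that it is $+1$.

On such an end we put $\xi=\frac32\phi$ and keep the formula for $h$. For odd $n>0$, the eigensections are $\cos(n\phi/2)e^{im\theta}$ with $m\in\Z$ and $\sin(n\phi/2)e^{im\theta}$ with $m\in\Z+\frac12$. Their eigenvalues are $n^2/9+9m^2$. Only those of $\cos(\phi/2)$ and $\cos\xi$ lie below $\frac{10}9$, so \eqref{eq:expansion} becomes
\[
u=a_j(u)\,e^{-t/3}\cos(\phi/2)+b_j(u)\,e^{-t}\cos\xi+v .
\]

In Lemma \ref{lem:rep}, $f$ is the only primitive of $\omega$ that changes sign under $\phi\mapsto\phi+2\pi$, so it is again a section of $\I$. The definition of $P$ and Lemmas \ref{lem:calabi} and \ref{lem:runge} need no change. Proposition \ref{prop:construction} holds with the same proof if we also assume that $a_j(u)=0$ on these $q$ ends. Near $\Sigma_j$ it then yields $g_s=C_s|dz|^2+\frac19d\theta^2$ and $\omega=b_j\,d\Re z^{3/2}$. We meet the $q$ extra conditions by a dimension count, as in \cite{Salm}.

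\begin{proof}[Proof of Theorem \ref{thm:main} for $q>0$]
Choose representatives as in Lemma \ref{lem:rep}, depending linearly on the class. Since $\dim(E\oplus\R\sigma)>q$, some non-zero class in $E\oplus\R\sigma$ has a representative $\omega_0$ with all $a_j(P\omega_0)=0$. Choose $D$ for this $\omega_0$ as before, and let $\omega_1$ be the representative of $\sigma$. By Lemma \ref{lem:runge}, there is a $V$ supported in $D$ such that $P(\omega_1+V)$ has all $a_j=0$ and all $b_j=1$.

For all small $\epsilon>0$, the pair $(\omega_0+\epsilon\omega_1,\epsilon V)$ satisfies \ref{A1} and \ref{A2} as before, and has all $a_j(u)=0$. Moreover, $[\omega_0]+\epsilon\sigma\notin E$. So a non-zero multiple of the form given by Proposition \ref{prop:construction} has its class in $\sigma+E$.
\end{proof}

\end{document}
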